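\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\title{Variable potentials and localization in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\les}{\lesssim}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\maketitle

\section{Introduction}
We study the Schr\"odinger equation on $\R^3$ with a real, time-dependent potential,
\be\label{eq}
i\partial_t\psi-\Delta\psi+V(x,t)\psi=\Psi,\qquad \psi(0)=\psi_0.
\ee
For $\Psi=0$ the mass $\|\psi(t)\|_2^2$ is constant. The energy is constant as well when $V$ does not depend on $t$, but not in general.

For a fixed potential with no eigenvalue or resonance at zero energy, the part of the solution that lies in the continuous spectrum obeys the endpoint Strichartz inequality
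\be\label{printed}
\|P_c\psi\|_{L^2_tL^{6,2}_x}\les\|\psi_0\|_2+\|\Psi\|_{L^2_tL^{6/5,2}_x}.
\ee

Beceanu \cite{sem} stated that (\ref{printed}) persists for a class of large potentials whose shape and scale keep changing, and sketched a proof based on the structure of the wave operators. We give a short, complete proof that uses no wave operators and needs less of the potential. It passes from fixed to variable potentials by one commutator estimate, which comes from the $t^{-3/2}$ decay of the free evolution and Schur's test.

The statement in \cite{sem} needs two corrections. We make them below, and show by examples that it is false without either one.

\section{Main result}
Let $Y$ be the real Lorentz space $L^{3/2,1}(\R^3)$. For $W\in Y$, let $H_W=-\Delta+W$ be the form sum and $P_W$ its spectral projection onto $(-\infty,0)$. We call $W$ \emph{regular} if zero is neither an eigenvalue nor a resonance, that is, if $f+(-\Delta)^{-1}Wf=0$ has no nonzero bounded solution. The group $\G$ of \emph{symmetries} acts isometrically on $Y$ by
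$$
(gW)(x)=\lambda^{-2}W\big(\lambda^{-1}O(x-y)\big),\qquad \lambda>0,\ O\in \mathrm O(3),\ y\in\R^3,
$$
and $\lambda$ is the \emph{scale} of $g$. We write $H(t)=H_{V(t)}$, $P_p(t)=P_{V(t)}$ and $P_c(t)=I-P_p(t)$.

\begin{theorem}\label{main}
Let $1\le p\le2$ and $3/q=4-2/p$. Assume that\\
i) there is a compact set $K\subset Y$ such that $V(t)\in\G K$ for all $t\ge0$;\\
ii) every element of $K$ is regular;\\
iii) $V(t)-V(s)=\int_s^t\partial_tV$ for all $s,t\geq0$, with $\partial_tV\in L^p_tL^q_x$.\\
Then the solutions of (\ref{eq}) satisfy
\be\label{result}
\|P_c(t)\psi(t)\|_{L^2_tL^{6,2}_x}\les\|\psi_0\|_2+\|\Psi\|_{L^2_tL^{6/5,2}_x}+\|P_p(t)\Psi(t)\|_{L^1_tL^2_x}.
\ee
The last term may be replaced by $\|P_p(t)\psi(t)\|_{L^\infty_tL^2_x}$. The constant depends only on $K$, $p$ and $\|\partial_tV\|_{L^p_tL^q_x}$.
\end{theorem}

Remarks:

1) In \cite{sem}, compactness is assumed in the space $B=\widehat{\dot B^{1/2}_{2,1}}$, with norm $\sum_k2^{k/2}\|W\|_{L^2(2^k\le|x|<2^{k+1})}$, and $\partial_tV\in L^p_t|x|^{2/p-2}B$ with $p<2$. H\"older's inequality on each annulus gives $B\subset Y$ and $|x|^{2/p-2}B\subset L^q$, so these hypotheses imply i) and iii). The further hypothesis of \cite{sem}, a bound in $B$ for $(|x|/|x\cdot\omega|)^{1-\epsilon}V(t)$ uniform in $t$ and $\omega\in S^2$, is not needed. The endpoint $p=2$ is included here.

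2) The two corrections are as follows. First, \cite{sem} asks that each $V(t)$ be regular, whereas ii) also covers the limit points of the family. Second, \cite{sem} omits the last term of (\ref{result}). Both points are implicit in the sketch given there, which relies on uniform bounds for the wave operators and on the conservation of mass. Counterexamples are in Section \ref{examples}. If $\Psi=0$, or if there are no bound states, or more generally if $P_p\Psi=0$, then (\ref{result}) is exactly (\ref{printed}).

3) A solution on $[0,T]$ means a distributional solution in $C_tL^2_x\cap L^2_tL^{6,2}_x$. We prove (\ref{result}) on any such interval, uniformly in $T$. When $V$ is continuous with values in $L^{3/2}$, the usual contraction argument gives a unique solution for every $T$. By Lemma \ref{close}, our hypotheses give this continuity at every $t$ with $V(t)\ne0$.

4) If there are no bound states, iii) can be replaced by the condition (\ref{slow}) of slow variation, with $\epsilon$ and $L$ depending only on $K$. No integrability in time is then required. Indeed, Proposition \ref{glue} uses iii) only through (\ref{slow}), and in this case it applies to $\psi$ itself.

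\section{History of the problem}
For the free equation the endpoint inequality is due to Keel--Tao \cite[1998]{kt}. Rodnianski--Schlag \cite[2004]{rs} proved Strichartz estimates for large fixed potentials, and pointwise decay for small variable ones. Fixed potentials in scaling-critical spaces were treated by Goldberg \cite[2009]{gol}, Beceanu \cite[2011]{bec} and Mizutani \cite[2020]{miz}.

Among large variable potentials, Goldberg \cite{gol} handled the time-periodic ones. Beceanu \cite{bec} allowed a fixed profile to translate and rotate slowly, by comparing the time-dependent Birman--Schwinger kernel with the static one. Beceanu--Soffer \cite[2011]{bs} admitted rough motions and changes of scale. In \cite[2013]{sem} the profile itself may change. The argument there conjugates (\ref{eq}) by the wave operator of $H(t)$, differentiates the structure formula of \cite{wave} in $t$, and uses anisotropic Strichartz estimates. We know of no other proof.

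Freezing the coefficients is an old method for slowly varying systems; see Desoer \cite[1969]{des} for ordinary differential equations and Shamma--Athans \cite[1987]{sa} for Volterra equations. Frank--Gang \cite[2020]{fg} used it to prove weighted decay estimates for one-dimensional adiabatic Schr\"odinger equations, on a bounded interval of slow time. We compare the frozen and instantaneous projections as they do. Metcalfe--Sterbenz--Tataru \cite[2020]{mst} studied local energy decay for slowly varying wave equations, under a zero-energy condition that is uniform in time. Partitions of unity adapted to a Lipschitz length function are also classical; see \cite[\S1.4]{hor}, and \cite{ss} for a continuous version.

\section{Proof}
\subsection{Idea of the proof}
A potential of spatial scale $\lambda$ has the natural time scale $\lambda^2$. Let $\ell(t)$ be the time that $V$ needs in order to change appreciably. Once $[0,\infty)$ is cut into finitely many pieces, iii) forces $\ell\gg\lambda^2$.

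On a window of length $\ell$ the estimate for a fixed potential applies. There may be infinitely many windows, so we cannot afford to restart the evolution in each. Instead we insert time cutoffs into Duhamel's formula and sum the squares of the local estimates. The error is the commutator of the cutoffs with the free Duhamel operator. Since $t^{-3/2}$ is integrable at infinity, this error has relative size $(\lambda^2/\ell)^{1/2}$ where the potential is concentrated, and it can be absorbed.

\subsection{Known estimates}
We add the regular potential $0$ to $K$. Implicit constants depend only on $K$ and $p$, until the last step. On a time interval $I$ with left endpoint $t_0$, put
$$
S=L^2_tL^6_x,\qquad S'=L^2_tL^{6/5}_x,\qquad GF(t)=i\int_{t_0}^te^{-i(t-s)\Delta}F(s)\,ds,
$$
so that $(i\partial_t-\Delta)GF=-F$. By H\"older's inequality, a potential in $L^\infty_tL^{3/2}_x$ maps $S$ to $S'$. Define $r\in[6/5,2]$ by $3/r=7/2-2/p$.

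Besides $\|e^{-it\Delta}\|_{1\to\infty}\les|t|^{-3/2}$, we quote two results, both for time-independent operators. The first is \cite[Theorem 10.1]{kt}: if $(i\partial_t-\Delta)w=F_1+F_2$, then
\be\label{free}
\|w\|_{L^\infty_tL^2_x\cap L^2_tL^{6,2}_x}\les\|w(t_0)\|_2+\|F_1\|_{L^2_tL^{6/5,2}_x}+\|F_2\|_{L^p_tL^r_x}.
\ee
In particular $G$ maps $S'$ to $S$.

The second is \cite[Theorem 1.3]{bec}, or \cite[Lemma 1.3 and Theorem 1.12]{miz}, in the numbering of the arXiv versions. If $W\in Y$ is regular, then $I-P_W$ is the projection onto the continuous spectrum of $H_W$, and solutions with $w(t_0)=0$ satisfy
\be\label{static}
\|(I-P_W)w\|_S\le C_W\|(i\partial_t+H_W)w\|_{S'}.
\ee
Regularity is often defined with $f\in\dot H^1$ in place of $f\in L^\infty$. The two definitions agree: write $W=W_1+W_2$ with $W_1\in C_c$ and $W_2$ small, and invert $I+(-\Delta)^{-1}W_2$ by a Neumann series, which converges in both spaces.

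\subsection{Consequences of compactness}
\begin{lemma}\label{proj}
There is $\epsilon_1>0$ such that, for all $W,W'$ within distance $\epsilon_1$ of $K$ in $Y$,
\begin{align}
\|P_W\|_{a\to a}&\les1 &&(1\le a\le\infty),\label{Pa}\\
\|P_W-P_{W'}\|_{a\to b}&\les\|W-W'\|_c&&\big(2\le a\le\infty,\ 0\le\tfrac1c-\tfrac1b\le\tfrac12\big).\label{Pb}
\end{align}
\end{lemma}
\begin{proof}
For $z\in\C\setminus(0,\infty)$ the free resolvent $R_0(z)$ is convolution with $e^{-\sqrt{-z}|x|}/(4\pi|x|)$. As $|x|^{-1}\in L^{3,\infty}$, we have $\|R_0(z)W\|_{\infty\to\infty}\les\|W\|_Y$. For $W\in C_c$ the operator $R_0(z)W$ is compact on $L^\infty$, is norm continuous in $z$, and tends to zero as $z\to-\infty$. By density the same holds for $W\in Y$, uniformly on $K$.

Let $z\notin[0,\infty)$. If $h\in L^2$ and $f\in L^\infty$ satisfy $f+R_0(z)Wf=R_0(z)h$, then $Wf\in L^{3/2}\subset H^{-1}$, so $f\in H^1$ and $(H_W-z)f=h$. By the Fredholm alternative, $I+R_0(z)W$ is therefore invertible on $L^\infty$ exactly when $z\notin\sigma(H_W)$, and then
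$$
R_W(z):=(H_W-z)^{-1}=(I+R_0(z)W)^{-1}R_0(z).
$$
For $W\in K$ it is also invertible at $z=0$, by ii). By compactness there are $0<\mu<M$ such that the inverse is uniformly bounded for $W\in K$ and $z\in(-\infty,-M]\cup[-\mu,0]\cup\Gamma$, where $\Gamma$ is the circle with diameter $[-M,-\mu]$. A Neumann series extends this to an $\epsilon_1$-neighbourhood of $K$. On that neighbourhood $\Gamma$ encloses the whole negative spectrum, so
$$
P_W=-\frac1{2\pi i}\oint_\Gamma R_W\,dz,\qquad P_W-P_{W'}=\frac1{2\pi i}\oint_\Gamma R_W(W-W')R_{W'}\,dz.
$$
Uniformly on $\Gamma$, the resolvent maps $L^2$ and $L^\infty$ to $L^\infty$. By duality and interpolation it maps $L^a$ to $L^b$ whenever $0\le1/a-1/b\le1/2$. This gives (\ref{Pa}), and (\ref{Pb}) follows from the chain $L^a\to L^\infty\to L^c\to L^b$.
\end{proof}

Each $P_W$ has finite rank, so by (\ref{Pa}) its eigenfunctions lie in $L^1\cap L^\infty$ and it acts on all the spaces $L^a$ by the same formula. A symmetry of scale $\lambda$ multiplies $\|P_W\|_{a\to b}$ by $\lambda^{3/b-3/a}$. Hence (\ref{Pa}) holds on all of $\G K$, and by real interpolation so do the corresponding bounds on $L^{6,2}$ and $L^{6/5,2}$. Taking $W'=0$ and $c=3/2$ in (\ref{Pb}), we find $\eta_0\in(0,1)$ such that, for $W\in K$,
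\be\label{Pc}
\|P_W\|_{\infty\to6}\les1,\quad\|P_W\|_{2\to r}=\|P_W\|_{r'\to2}\les1,\quad P_W=0\text{ if }\|W\|_Y<\eta_0.
\ee

\begin{lemma}\label{frozen}
There is $\epsilon>0$ with the following property. Let $J\subset I$ be an interval such that $\|V(t)-V(s)\|_Y\le\epsilon$ for $s,t\in J$. If $w=GF$, where $F\in S'$ vanishes to the left of $J$, then
$$
\|w\|_{S(J)}\les\|(i\partial_t+H(t))w\|_{S'(J)}+\|P_p(t)w\|_{S(J)}.
$$
\end{lemma}
\begin{proof}
For $W\in K$, (\ref{static}) gives this estimate with $H_W$ and $P_W$ in place of $H(t)$ and $P_p(t)$, and with a constant depending on $W$. Suppose that $\|V(t)-W\|_Y\le2\epsilon_W$ on $J$. By H\"older's inequality and (\ref{Pb}) with $a=b=6$, $c=3/2$, passing to $H(t)$ and $P_p(t)$ costs at most $\frac12\|w\|_{S(J)}$ if $\epsilon_W$ is small enough. This error is absorbed.

Cover $K$ by finitely many balls $B(W,\epsilon_W)$ and let $\epsilon$ be the smallest radius. The estimate is invariant under symmetries, time being rescaled by $\lambda^2$. So we may assume that $V(t)\in K$ for one $t\in J$, and then the previous paragraph applies.
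\end{proof}

The next lemma is the usual concentration-compactness argument.

\begin{lemma}\label{close}
For all $\alpha,\eta>0$ there is $\rho>0$ such that, if $W\in K$, $\|W\|_Y\ge\eta$, $W'\in\G K$ and $\|W-W'\|_q\le\rho$, then $\|W-W'\|_Y\le\alpha$.
\end{lemma}
\begin{proof}
Otherwise there are $g_n\in\G$ and sequences $W_n\to W\ne0$ and $Z_n\to Z$ in $K$ with $\|W_n-g_nZ_n\|_q\to0$ and $\|W_n-g_nZ_n\|_Y>\alpha$. Then $g_nZ\to W$ as distributions. If $g_n$ left every compact subset of $\G$, we would have $g_nZ\to0$ as distributions; this is clear for $Z\in C_c$ and follows in general by density. So $g_n\to g$ along a subsequence, and $g_nZ_n\to gZ=W$ in $Y$, a contradiction.
\end{proof}

\subsection{The time scale}
Fix $\epsilon$ as in Lemma \ref{frozen}. Let $I$ be a compact interval on which the oscillation of $V$ in $Y$ exceeds $\epsilon$. For $t\in\R$ set
$$
\ell(t)=\tfrac12\inf\big\{\max(|t-a|,|t-b|):\ a,b\in I,\ \|V(a)-V(b)\|_Y>\epsilon\big\}.
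$$
This function is finite, nonnegative and $\frac12$-Lipschitz. By its definition,
\be\label{osc}
\|V(t)-V(s)\|_Y\le\epsilon\quad\text{if }s,t\in I\text{ and }|t-s|<2\ell(t).
\ee

\begin{lemma}\label{split}
For each $\eta\in(0,\eta_0)$ there is $\delta>0$ such that, if $\|\partial_tV\|_{L^p(I;L^q)}\le\delta$, then $V=V_1+V_2$ on $I$ with $|V_1|\le|V|$ and
$$
\|V_2(t)\|_{3/2}\les\eta,\qquad\|V_1(t)\|_{6/5}+\|P_p(t)\|_{\infty\to6}\les\eta\,\ell(t)^{1/4}.
$$
The implicit constants do not depend on $\eta$.
\end{lemma}
\begin{proof}
Let $V_1=V$ where $\eta^4\ell(t)|V(x,t)|>1$, and $V_1=0$ elsewhere. Then $|V_1|^{6/5}\le(\eta^4\ell)^{3/10}|V|^{3/2}$, which is the bound for $V_1$. If $\|V(t)\|_Y<\eta$, the bound for $V_2(t)$ is trivial and $P_p(t)=0$.

By compactness, choose $L\ge\eta^{-4}$ so that $\|W\mathbf 1_{\{\eta^4L|W|\le1\}}\|_{3/2}\le\eta$ for all $W\in K$. Take $\rho$ from Lemma \ref{close} with $\alpha=\epsilon/2$, and put $\delta=\rho/(2L)$. Suppose that $\|V(t)\|_Y\ge\eta$, and write $V(t)=gW$ with $W\in K$ and $g$ of scale $\lambda$. If $s\in I$ and $|s-t|\le2L\lambda^2$, then
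$$
\|W-g^{-1}V(s)\|_q=\lambda^{2/p-2}\|V(t)-V(s)\|_q\le\lambda^{2/p-2}\,\delta\,(2L\lambda^2)^{1-1/p}\le\rho.
$$
Thus
\be\label{slow}
\|V(s)-V(t)\|_Y\le\epsilon/2\quad\text{for }s\in I,\ |s-t|\le2L\lambda^2,
\ee
and so $\ell(t)\ge L\lambda^2$. The choice of $L$ now gives $\|V_2(t)\|_{3/2}\le\eta$, and (\ref{Pc}) gives $\|P_p(t)\|_{\infty\to6}\les\lambda^{1/2}\le\eta\,\ell(t)^{1/4}$.
\end{proof}

\subsection{Gluing the windows}
Fix a real $\varphi\in C_c^\infty(-1,1)$ with $\|\varphi\|_2=1$. For $\tau\in\R$ let
$$
\chi_\tau(t)=\ell(t)^{-1/2}\varphi\Big(\frac{\tau-t}{\ell(t)}\Big),\qquad J_\tau=\{t\in I:|t-\tau|<\ell(t)\},
$$
with $\chi_\tau(t)=0$ if $\ell(t)=0$. Then $\int\chi_\tau(t)^2\,d\tau=1$ whenever $\ell(t)>0$. The set $J_\tau$ is an interval, because $t\pm\ell(t)$ are increasing. On $I$, the function $\chi_\tau$ vanishes outside $J_\tau$; it is bounded, because $\ell$ is comparable to $\ell(\tau)$ on $J_\tau$. Any $s,t\in J_\tau$ with $\ell(s)\le\ell(t)$ satisfy $|t-s|<2\ell(t)$. By (\ref{osc}), Lemma \ref{frozen} applies on each $J_\tau$.

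\begin{lemma}\label{comm}
If $F\in S'$ vanishes at the times when $\ell=0$, then
$$
\int_\R\big\|\ell^{1/4}[\chi_\tau,G]F\big\|^2_{L^2_tL^\infty_x}\,d\tau\les\|\ell^{-1/4}F\|^2_{L^2_tL^1_x}.
$$
\end{lemma}
\begin{proof}
Let $d(t,s)=\|\chi_\tau(t)-\chi_\tau(s)\|_{L^2_\tau}\le2$. Differentiation gives $\|\partial_t\chi_\tau(t)\|_{L^2_\tau}\les1/\ell(t)$, and $\ell\ge\ell(t)/2$ within distance $\ell(t)$ of $t$. Hence $d(t,s)\les\min(1,|t-s|/\ell(t))$.

The commutator has kernel $i(\chi_\tau(t)-\chi_\tau(s))e^{-i(t-s)\Delta}$ for $s<t$. By the free decay estimate and Minkowski's inequality, it suffices to show that the symmetric kernel
$$
k(t,s)=\ell(t)^{1/4}\ell(s)^{1/4}\,|t-s|^{-3/2}\,d(t,s)
$$
is bounded on $L^2(\R)$. For $\ell(t)>0$, substitute $s=t+\ell(t)\sigma$ and use $\ell(s)\le\ell(t)(1+|\sigma|)$:
$$
\int k(t,s)\,ds\les\int_\R(1+|\sigma|)^{1/4}\,|\sigma|^{-3/2}\min(1,|\sigma|)\,d\sigma<\infty.
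$$
Schur's test completes the proof.
\end{proof}

\begin{proposition}\label{glue}
There is $\delta_0>0$ with the following property. Let $I$ be a compact interval with $\|\partial_tV\|_{L^p(I;L^q)}\le\delta_0$. If $u,f\in S$ satisfy
$$
u=f+G(Vu),\qquad P_p(t)u(t)=0,
$$
then $\|u\|_S\les\|f\|_S$.
\end{proposition}
\begin{proof}
If the oscillation of $V$ on $I$ is at most $\epsilon$, apply Lemma \ref{frozen} to $w=u-f$, for which $(i\partial_t+H)w=-Vf$ and $P_pw=-P_pf$.

Otherwise use Lemma \ref{split}, with a small $\eta$ that will determine $\delta_0$. Put $F=V_1u$ and $\tilde f=f+G(V_2u)$, so that
\be\label{ft}
u=\tilde f+GF,\qquad\|\tilde f\|_S\les\|f\|_S+\eta\|u\|_S,\qquad\|\ell^{-1/4}F\|_{L^2_tL^1_x}\les\eta\|u\|_S.
\ee
Write $\chi_\tau u=w_\tau+v_\tau$, where
$$
w_\tau=G(\chi_\tau F),\qquad v_\tau=\chi_\tau\tilde f+[\chi_\tau,G]F.
$$
Since $\chi_\tau F=V_1w_\tau+V_1v_\tau$ and $P_pu=0$, we have
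$$
(i\partial_t+H)w_\tau=V_2w_\tau-V_1v_\tau,\qquad P_pw_\tau=-P_pv_\tau.
$$
Apply Lemma \ref{frozen} to $w_\tau$ on $J_\tau$ and absorb the term $V_2w_\tau$, which is possible for small $\eta$. This gives
\begin{align*}
\|\chi_\tau F\|_{S'}&\les\|w_\tau\|_{S(J_\tau)}+\|V_1v_\tau\|_{S'}\les\|V_1v_\tau\|_{S'}+\|P_pv_\tau\|_S\\
&\les\|\chi_\tau\tilde f\|_S+\eta\,\big\|\ell^{1/4}[\chi_\tau,G]F\big\|_{L^2_tL^\infty_x}.
\end{align*}
In the last step we used H\"older's inequality and (\ref{Pa}) for $\chi_\tau\tilde f$, and Lemma \ref{split} for the commutator. Now square and integrate in $\tau$. As $F$ vanishes where $\ell=0$, Lemma \ref{comm} and (\ref{ft}) yield
$$
\|F\|_{S'}\les\|\tilde f\|_S+\eta^2\|u\|_S.
$$
Therefore $\|u\|_S\les\|\tilde f\|_S+\|F\|_{S'}\les\|f\|_S+\eta\|u\|_S$, and we fix $\eta$ small enough to absorb the last term.
\end{proof}

\subsection{End of the proof}
It remains to derive the equation of $P_c\psi$.

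\begin{lemma}\label{lip}
For $W,W'\in\G K$ we have $\|P_W-P_{W'}\|_{2\to r}\les\|W-W'\|_q$.
\end{lemma}
\begin{proof}
A symmetry multiplies both sides by $\lambda^{2-2/p}$. We may therefore assume that $\|P_{W'}\|_{2\to r}\le\|P_W\|_{2\to r}$, that $P_W\ne0$, and that $W\in K$. Then $\|W\|_Y\ge\eta_0$. Take $\rho$ from Lemma \ref{close} with $\alpha=\epsilon_1$ and $\eta=\eta_0$. If $\|W-W'\|_q\le\rho$, use (\ref{Pb}), noting that $1/q-1/r=1/6$. If not, the left side is $O(1)$ by (\ref{Pc}) and the right side is at least $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lip} and iii), $P_p(t)$ is absolutely continuous in $t$ as an operator from $L^2$ to $L^r$. Since $L^2$ is separable and $L^r$ is reflexive, it has a strong derivative almost everywhere, with $\|P_p'(t)\|_{2\to r}\les\|\partial_tV(t)\|_q$. The function $u=P_c\psi$ satisfies
\be\label{equ}
(i\partial_t+H(t))u=P_c\Psi-iP_p'\psi.
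\ee
To justify this, take $\zeta\in C_c^\infty(\R^3)$ and $h(t)=P_p(t)\zeta$. Then $h$ is absolutely continuous in $L^2$ and bounded in $L^{6,2}$, and $\Delta h=Vh-P_pH\zeta$ is bounded in $L^{6/5}$. Mollify $\psi$ in $x$, apply the product rule and pass to the limit. We obtain
$$
i\partial_t\langle\psi,h\rangle=\langle\Psi,h\rangle-\langle\psi,P_pH\zeta\rangle+i\langle\psi,h'\rangle,
$$
which is the weak form of $(i\partial_t+H)P_p\psi=P_p\Psi+iP_p'\psi$. Subtracting this from (\ref{eq}) gives (\ref{equ}).

Let $\delta\le\delta_0$, and cut $[0,T]$ into intervals $I_k=[t_k,t_{k+1}]$ with $\|\partial_tV\|_{L^p(I_k;L^q)}\le\delta$. Their number is at most $1+(\|\partial_tV\|_{L^p_tL^q_x}/\delta)^p$. On $I_k$ we have $u=f+G(Vu)$, where $f$ solves the free equation with data $u(t_k)$ and with the source term of (\ref{equ}). Write $X=L^\infty_tL^2_x\cap L^2_tL^{6,2}_x$ and $N=\|\Psi\|_{L^2_tL^{6/5,2}_x}$. By (\ref{free}) and Proposition \ref{glue},
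\begin{align*}
\|u\|_{X(I_k)}&\les\|f\|_{X(I_k)}+\|u\|_{S(I_k)}\les\|f\|_{X(I_k)}\\
&\les\|u(t_k)\|_2+N+\delta\big(\|u\|_{X(I_k)}+\|P_p\psi\|_{L^\infty_tL^2_x}\big).
\end{align*}
Fix $\delta$ small, absorb the term $\delta\|u\|_{X(I_k)}$, and iterate over $k$. With a constant that now also depends on $\|\partial_tV\|_{L^p_tL^q_x}$,
\be\label{second}
\|u\|_X\les\|\psi_0\|_2+N+\|P_p\psi\|_{L^\infty_tL^2_x}.
\ee
This is the second form of the theorem.

Finally, let $m=\|\psi\|_{L^\infty_tL^2_x}$, so that $\|u\|_X\les m+N$ by (\ref{second}). Mollifying as above gives the mass identity
$$
\partial_t\|\psi\|_2^2=2\operatorname{Im}\langle\Psi,\psi\rangle=2\operatorname{Im}\langle\Psi,u\rangle+2\operatorname{Im}\langle P_p\Psi,\psi\rangle.
$$
Hence $m^2\les\|\psi_0\|_2^2+N(m+N)+m\|P_p\Psi\|_{L^1_tL^2_x}$. It follows that $m\les\|\psi_0\|_2+N+\|P_p\Psi\|_{L^1_tL^2_x}$, which proves (\ref{result}).
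\end{proof}

\subsection{Why the corrections are needed}\label{examples}
Fix nonzero functions $\beta\in C_c^\infty(1,2)$ and $\phi\in C_c^\infty(\R^3)$, with $\beta$ real and $\phi\ge0$. By the Birman--Schwinger principle there is $\kappa_1>0$ such that $-\kappa\phi$ is regular with no bound state for $0\le\kappa<\kappa_1$, is not regular for $\kappa=\kappa_1$, and is regular with exactly one bound state for $\kappa$ slightly larger.

The two potentials below are smooth, bounded and supported in a fixed ball. They are regular at each time and precompact in $B$, and $\partial_tV\in(L^1_t\cap L^\infty_t)L^\infty_x$. So they satisfy all the hypotheses printed in \cite{sem}, for every $p$ and for every $\epsilon\in(1/2,1]$ in the angular condition of Remark 1. (For $\epsilon\le1/2$, averaging in $\omega$ shows that this condition forces $V=0$.) Inequality (\ref{printed}) fails for both.

\emph{A resonant limit point.} Let $W=-\kappa_1\phi$ and $V(t)=(1-e^{-t})W$, so that $P_c(t)=I$. Apply (\ref{printed}) to $\psi=\beta(t/T)h(x)$ with $h\in C_c^\infty$, divide by $T^{1/2}$, and let $T\to\infty$. We would get $\|h\|_6\les\|H_Wh\|_{6/5}$. Now let $h$ be the resonance function of $H_W$, cut off smoothly at $|x|\sim R$. This function is $O(|x|^{-1})$ and its gradient is $O(|x|^{-2})$. Thus $\|H_Wh\|_{6/5}=O(R^{-1/2})$ while $\|h\|_6$ stays bounded below, a contradiction.

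\emph{A forced bound state.} Let $W$ be regular of the above form with exactly one bound state $\Phi$, real and normalized, of energy $E$. Let $\psi_n$ solve the homogeneous equation on $[0,2]$ with data $\Phi$ and potential $W(x-y_n(t))$, where $y_n(t)=(2^{-n}\beta(t),0,0)$. Then
$$
c_n:=\|P_c\psi_n\|_{L^2([0,2];L^{6,2})}>0.
$$
Otherwise $\psi_n=a(t)\Phi(x-y_n(t))$ with $|a|=1$, and the equation would force $y_n'=0$, because $\partial_1\Phi$ is nonzero and orthogonal to $\Phi$.

Put $L_n=(n/c_n)^2$, $T_0=0$ and $T_n=T_{n-1}+2+L_n$, and define
$$
V(x,t)=W\Big(x-\sum_{n\ge1}y_n(t-T_n)\Big).
$$
This potential satisfies i), ii) and iii), and it equals $W$ on each $[T_n-L_n,T_n]$. Take $\psi_0=0$, and let $\Psi=iL_n^{-1/2}e^{iE(t-T_n)}\Phi$ on one such interval and $\Psi=0$ elsewhere. The right side of (\ref{printed}) is $\|\Phi\|_{L^{6/5,2}}$, for every $n$. But $\psi(T_n)=L_n^{1/2}\Phi$, so the left side is at least $L_n^{1/2}c_n=n$.

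\begin{thebibliography}{99}
\bibitem{bec} M. Beceanu, \emph{New estimates for a time-dependent Schr\"odinger equation}, Duke Math. J. 159 (2011), 417--477; arXiv:0909.4029.
\bibitem{sem} M. Beceanu, \emph{Potentiels variables et \'equations dispersives}, S\'eminaire Laurent Schwartz -- EDP et applications (2012--2013), Expos\'e no.~19; doi:10.5802/slsedp.45.
\bibitem{wave} M. Beceanu, \emph{Structure of wave operators for a scaling-critical class of potentials}, Amer. J. Math. 136 (2014), 255--308.
\bibitem{bs} M. Beceanu, A. Soffer, \emph{The Schr\"odinger equation with a potential in rough motion}, arXiv:1103.0521.
\bibitem{des} C. A. Desoer, \emph{Slowly varying system $\dot x=A(t)x$}, IEEE Trans. Automat. Control 14 (1969).
\bibitem{fg} R. L. Frank, Z. Gang, \emph{A non-linear adiabatic theorem for the one-dimensional Landau--Pekar equations}, J. Funct. Anal. 279 (2020); arXiv:1906.07908.
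\bibitem{gol} M. Goldberg, \emph{Strichartz estimates for the Schr\"odinger equation with time-periodic $L^{n/2}$ potentials}, J. Funct. Anal. 256 (2009), 718--746.
\bibitem{hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{kt} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.
\bibitem{mst} J. Metcalfe, J. Sterbenz, D. Tataru, \emph{Local energy decay for scalar fields on time dependent non-trapping backgrounds}, Amer. J. Math. 142 (2020); arXiv:1703.08064.
\bibitem{miz} H. Mizutani, \emph{Uniform Sobolev estimates for Schr\"odinger operators with scaling-critical potentials and applications}, Anal. PDE 13 (2020); arXiv:1609.03253.
\bibitem{rs} I. Rodnianski, W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004), 451--513.
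\bibitem{sa} J. S. Shamma, M. Athans, \emph{Stability and robustness of slowly time-varying linear systems}, Proc. IEEE Conference on Decision and Control (1987), 434--439.
\bibitem{ss} J. P. Solovej, W. L. Spitzer, \emph{A new coherent states approach to semiclassics which gives Scott's correction}, Comm. Math. Phys. 241 (2003), 383--420.
\end{thebibliography}
\end{document}
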